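\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\wt}{wt}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

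\title{Maximal finite abelian subgroup schemes of $E_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The maximal finite abelian subgroup schemes of the simple algebraic group of type $E_8$ over an algebraically closed field of characteristic $p\neq 2,3$ are determined up to conjugation. There are twelve classes if $p=5$, and seven otherwise. For $p=2,3$ it is shown that there are infinitely many classes, and those whose order is not a power of $p$ are determined.
\end{abstract}

\maketitle

\section{Introduction}

The maximal finite abelian subgroups of $E_8$ arise, in characteristic $0$, in the classification of the fine gradings on its Lie algebra. Draper and Elduque \cite{DE} proved that they form seven conjugacy classes, with representatives isomorphic to
\begin{equation}\label{eq:seven}
\ZZ_2^9,\quad \ZZ_2^8,\quad \ZZ_3^5,\quad \ZZ_5^3,\quad \ZZ_6^3,\quad \ZZ_4^3\times\ZZ_2^2,\quad \ZZ_4\times\ZZ_2^6 .
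\end{equation}
The first four go back to Griess \cite{Griess}. Yu \cite{Yu} has classified all the maximal abelian subgroups of the compact groups of type $E$. A theorem of Larsen \cite{GR} carries results on finite subgroups to characteristic $p$, provided their order is prime to $p$, and this is the setting of the recent papers \cite{ADL,ORS}.

If $p$ divides the order, the natural objects are subgroup schemes. An abelian subgroup scheme need not be diagonalizable, so it need not come from a grading. Moreover, at the torsion primes a unipotent subgroup scheme need not lie in a Borel subgroup \cite{LMT}. Brion \cite{Brion} points out the difficulties that this causes already for $\PGL_n$.

This paper extends the theorem of Draper and Elduque to all abelian subgroup schemes, in every characteristic in which a finite list exists.

\smallskip

Some notation is needed to state the result. The ground field $\FF$ is algebraically closed of characteristic $p\geq 0$. \emph{The word subgroup will mean closed subgroup scheme}, and centralizers, kernels and intersections are schematic. The order of a finite group scheme $Q$ is $|Q|=\dim\FF[Q]$.

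For $p>0$ we use covariant Dieudonn\'e modules, with operators $\sF$ and $\sV$, so that height one means $\sV=0$. For $n=2,3$, let $I_n$ be the group of order $p^n$ whose module has a basis $m,\sF m,\dots,\sF^{n-1}m$ with $\sF^nm=0$ and $\sV m=-\sF^{n-1}m$. Thus $I_2$ is the $p$-torsion of a supersingular elliptic curve. The Cartier dual $\alpha_{p^2}^\vee$ of $\alpha_{p^2}$ is the group of height one whose Lie algebra has a basis $\xi,\xi^{[p]}$ with $\xi^{[p]^2}=0$. The following six pairwise nonisomorphic groups of order $p^3$ will appear:
\begin{equation}\label{eq:six}
\mu_p^2\times\ZZ_p,\quad \mu_p\times I_2,\quad \mu_p\times\alpha_p^2,\quad
I_3,\quad \alpha_p\times\alpha_{p^2}^\vee,\quad \alpha_p^3 .
\end{equation}
None of them is diagonalizable, and the last three are unipotent.

\begin{theorem}\label{th:main}
The maximal finite abelian subgroups of the simple algebraic group of type $E_8$ over $\FF$ satisfy the following.
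\begin{enumerate}
\item Those of order not divisible by $p$ form one conjugacy class for each group in \eqref{eq:seven} of order not divisible by $p$. If $p=0$ or $p\geq 7$, there are no others.
\item If $p=5$, there are exactly six more classes, one for each group in \eqref{eq:six}.
\item If $\{p,\ell\}=\{2,3\}$, those whose order is divisible by $p$ but is not a power of $p$ form exactly six classes. They are isomorphic to $\ZZ_\ell^3\times D$, with $D$ in \eqref{eq:six}.
\item If $p=2$ (respectively $p=3$), there are infinitely many classes of order $2^9$ (respectively $3^5$), even within a single isomorphism type.
\end{enumerate}
\end{theorem}

Hence the number of classes is finite if and only if $p\neq2,3$, and exactly in these characteristics the isomorphism type determines the conjugacy class. The case $p=0$ is the theorem in \cite{DE}, which will be used and not reproved. For $p=2,3$ the subgroups of $p$-power order are not classified here.

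The main step is the next result, which is proved uniformly for three groups.

\begin{theorem}\label{th:series}
Let $(G,p)$ be $(G_2,2)$, $(F_4,3)$ or $(E_8,5)$. The maximal finite abelian subgroups of $G$ of order divisible by $p$ form exactly six conjugacy classes, one for each group in \eqref{eq:six}.
\end{theorem}

Sections \ref{se:theta} and \ref{se:general} contain preliminary results and the proof of Theorem \ref{th:main}(i). Section \ref{se:mu} treats the subgroups containing $\mu_p$ by the method of \cite{DE}, with theta groups in place of division gradings. That method says nothing about unipotent subgroups. These lie in the nonsmooth centralizer of a nilpotent element, which is described in Section \ref{se:centralizer}, and they are classified in Section \ref{se:alpha}. Section \ref{se:23} deals with characteristics $2$ and $3$. The last section shows that the subgroups in Theorem \ref{th:series} lift to characteristic $0$.

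\section{Theta groups}\label{se:theta}

In this section $p>0$.

\begin{lemma}\label{le:cyclic}
Let $D$ be a group of height one whose restricted Lie algebra is generated by one element. Then any central extension of $D$ by an affine algebraic group $A$ is abelian.
\end{lemma}
\begin{proof}
Embed $A$ in a smooth abelian group, for instance the group of units of the algebra it generates in a faithful representation. After pushing out, we may assume that $A$ is smooth. The generator of $\Lie D$ then lifts to the Lie algebra of the extension. The lift generates an abelian subgroup of height one that maps onto $D$.
\end{proof}

A \emph{theta group} is a central extension of a finite abelian group $K$ by $\Gm$. It is determined by its commutator pairing $\beta\colon K\times K\to\Gm$. If $\beta$ is nondegenerate, then $|K|=d^2$ and there is a unique irreducible representation on which $\Gm$ acts with weight one; its dimension is $d$. (See \cite[\S23]{Mumford} and \cite[Chapter V, \S2]{MB}.) A finite abelian subgroup of $\PGL_d$ carries the pairing of its preimage in $\GL_d$.

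We call a subgroup of a semisimple group \emph{irreducible} if it lies in no proper parabolic subgroup.

\begin{lemma}\label{le:theta}
An irreducible finite abelian subgroup $K$ of $\PGL_d$ has nondegenerate pairing, has order $d^2$ and is self-centralizing. Each nondegenerate commutator pairing on a group of order $d^2$ comes from an irreducible embedding in $\PGL_d$, unique up to conjugation.
\end{lemma}
\begin{proof}
The center of the theta group has an eigenvector. The corresponding eigenspace is a subrepresentation, so the center consists of scalars and $\beta$ is nondegenerate.

If a point $g$ of $\PGL_d$, with values in any $\FF$-algebra, centralizes $K$, then the commutator with $g$ is a character of $K$. It equals $\beta(\kappa,\cdot)$ for a point $\kappa$ of $K$, and $g=\kappa$ by Schur's Lemma. The rest follows from the results just quoted.
\end{proof}

Recall that an alternating pairing on a group killed by $p$ gives a skew-symmetric bilinear form on its Dieudonn\'e module, with $\langle \sF a,b\rangle=\langle a,\sV b\rangle^p$.

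\begin{lemma}\label{le:p2}
The irreducible finite abelian subgroups of $\PGL_p$ are isomorphic to $\mu_p\times\ZZ_p$, $I_2$ or $\alpha_p^2$. Each of these groups has exactly one nondegenerate commutator pairing, up to automorphisms.
\end{lemma}
\begin{proof}
These are the self-dual groups of order $p^2$. The first two carry the Weil pairing of an ordinary or supersingular elliptic curve, which is a commutator pairing. The third is realized by the operators $t$ and $d/dt$ on $\FF[t]/(t^p)$.

On $\mu_p\times\ZZ_p$ a pairing is given by an isomorphism of $\mu_p$ with the dual of $\ZZ_p$. On $\alpha_p^2$ it is given by the Lie bracket of the theta group, a nonzero alternating form on $\FF^2$. Uniqueness is clear in both cases.

For $I_2$ write $m'=\sF m=-\sV m$. The identities above give $\langle m',m'\rangle=0$ and $\langle m,m'\rangle\in\FF_p$. So the quotient of our pairing by a suitable power of the Weil pairing has $\alpha_p$ in its radical. It is then trivial by Lemma \ref{le:cyclic}. Finally, the automorphism $m\mapsto um$, $u\in\FF_{p^2}^\times$, multiplies the form by $u^{p+1}$, which is an arbitrary element of $\FF_p^\times$.
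\end{proof}

\section{Centralizers and parabolic subgroups}\label{se:general}

Let $G$ be simple of type $G_2$, $F_4$ or $E_8$, with Lie algebra $\frg$. A cocharacter $\nu$ defines a parabolic subgroup $P(\nu)$, with unipotent radical $U(\nu)$. If $\nu$ normalizes a subgroup $B$, smooth or not, then multiplication
\begin{equation}\label{eq:cell}
\bigl(B\cap U(-\nu)\bigr)\times\bigl(B\cap P(\nu)\bigr)\longrightarrow B
\end{equation}
is an open immersion, and the first factor is connected \cite[Proposition 2.1.8]{CGP}. Hence a connected $B$ lies in $P(\nu)$ if the weights of $\nu$ on $\Lie B$ are nonnegative, and in $U(-\nu)$ if they are negative.

We will also use that the reduced centralizer of a unipotent element $\neq1$ of a semisimple group, or of a nilpotent element $\neq 0$ of its Lie algebra, lies in a proper parabolic subgroup \cite{BT,Kempf}.

\begin{lemma}\label{le:self}
A finite abelian subgroup $Q$ of $G$ is maximal if and only if $C_G(Q)=Q$. If $C_G(Q)$ is finite, then $Q$ is irreducible.
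\end{lemma}
\begin{proof}
If $C_G(Q)/Q\neq1$, it contains a subgroup of prime order. For $p=0$ this holds because it is reductive. For $p>0$, either it is \'etale or its Lie algebra provides a copy of $\mu_p$ or $\alpha_p$. The preimage of this subgroup is abelian (use Lemma \ref{le:cyclic} for $\mu_p$ and $\alpha_p$), so $Q$ is not maximal. The converse is clear.

Suppose now that $Q\subseteq P(\nu)$ with $\nu\neq0$. Write $Q=Q_m\times Q_u$, with $Q_m$ diagonalizable and $Q_u$ unipotent. The group $U(\nu)$ has a filtration $U_1\supseteq U_2\supseteq\cdots$ whose quotients are the weight spaces $\frg(j)$ of $\nu$, on which $P(\nu)$ acts linearly. Since $Q_m$ is linearly reductive, we may conjugate by $U(\nu)$ so that $\nu$ centralizes $Q_m$.

If $\frg(j)^{Q_m}=0$ for all $j>0$, then $C_{U(\nu)}(Q_m)=1$, and $\nu$ centralizes $Q$. Otherwise take $j$ maximal with $\frg(j)^{Q_m}\neq0$. Then $C_{U_j}(Q_m)\cong\frg(j)^{Q_m}$, and $Q_u$ fixes a line of this space pointwise. In both cases $\dim C_G(Q)>0$.
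\end{proof}

An irreducible subgroup of $G$ is also irreducible in any semisimple subgroup $M$ that contains it, and so are its projections to the adjoint simple factors of $M$.

\begin{lemma}\label{le:verygood}
If $p$ is very good for a semisimple group $M$, then any irreducible finite abelian subgroup of $M$ has order prime to $p$.
\end{lemma}
\begin{proof}
Otherwise it contains, and centralizes, a copy of $\ZZ_p$, $\alpha_p$ or $\mu_p$. In very good characteristic all centralizers are smooth \cite[Theorem 1.1]{Herpel}. So the centralizer of $\ZZ_p$ or $\alpha_p$ lies in a proper parabolic subgroup. The centralizer of $\mu_p$ is that of a nonzero semisimple element of $\Lie M$, which is a proper Levi subgroup \cite[\S3]{Steinberg}.
\end{proof}

\begin{lemma}\label{le:Kac}
If a maximal finite abelian subgroup $Q$ of $G$ contains $\mu_n$, $n>1$, then $C_G(\mu_n)$ is connected and semisimple. Its diagram is obtained by deleting a node with label $n$ from the extended Dynkin diagram.
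\end{lemma}
\begin{proof}
The subgroup $\mu_n$ lies in a maximal torus, and its centralizer is connected and reductive because $G$ is simply connected; see \cite[Appendix]{MT} for $p\mid n$. The center of $C_G(\mu_n)$ lies in $C_G(Q)=Q$, so it is finite. Therefore the point of the fundamental alcove that represents $\mu_n\to G$ is a vertex. As $G$ is adjoint, the order of a vertex is its label.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}\textup{(i)}]
Let $G=E_8$ and $p>0$. For a finite group $A$ of order prime to $p$, reduction modulo $p$ gives a bijection between the conjugacy classes of homomorphisms $A\to G$ in characteristics $0$ and $p$ (Larsen \cite[Appendix A]{GR}; see \cite[Proposition 3.1]{ADL}). It is compatible with restriction to subgroups. So it matches the subgroups that are maximal among the finite abelian $p'$-subgroups. We must show that, in both characteristics, such a subgroup $A$ is a maximal finite abelian subgroup.

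The group $C_G(A)$ is smooth and reductive, and by maximality it contains no nontrivial torus. So it is finite and \'etale.

In characteristic $p$, the subgroup $A$ is irreducible by Lemma \ref{le:self}. Hence $C_G(A)$ has no element of order $p$, and $C_G(A)=A$.

In characteristic $0$, the subgroup $A$ is the $p'$-part of a group in \eqref{eq:seven}. If it were a proper part, it would be trivial or a Sylow subgroup of $\ZZ_6^3$. These Sylow subgroups centralize $F_4$ and $G_2$ \cite[\S7]{DE}, a contradiction.

The last assertion of (i) follows from Lemma \ref{le:verygood}.
\end{proof}

\section{Subgroups containing $\mu_p$}\label{se:mu}

In this section and the next two, $(G,p)$ is one of the pairs in Theorem \ref{th:series}. The extended diagram has exactly one node with label $p$, and none with label $p^2$. Deleting that node gives a subgroup
\[
M=(\SL_p\times\SL_p)/\{(\zeta,\zeta^r):\zeta\in\mu_p\},\qquad\text{for some } r\in\FF_p^\times,
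\]
which is the centralizer of its center $\mu_p$.

\begin{theorem}\label{th:mu}
The maximal finite abelian subgroups of $G$ containing a copy of $\mu_p$ form three conjugacy classes. They are isomorphic to $\mu_p^2\times\ZZ_p$, $\mu_p\times I_2$ and $\mu_p\times\alpha_p^2$.
\end{theorem}
\begin{proof}
By Lemma \ref{le:Kac} we may assume that $Q$ is the preimage in $M$ of a subgroup $\bar Q$ of $\PGL_p\times\PGL_p$. Its projections $K_1,K_2$ are irreducible, so their pairings $\beta_1,\beta_2$ are nondegenerate. Commutativity of $Q$ means that $\beta_2=\beta_1^r$ on $\bar Q$. Comparing radicals, the two projections have the same kernel, which must be trivial. So $\bar Q$ is the graph of an isomorphism $(K_1,\beta_1^r)\to(K_2,\beta_2)$. By Lemmas \ref{le:theta} and \ref{le:p2}, there is exactly one such graph, up to conjugation, for each of the three types of $K_1$.

Conversely, such a graph is its own orthogonal for the pairing $\beta_1^{-r}\beta_2$ on $K_1\times K_2$. Since each $K_i$ is self-centralizing, $C_G(Q)=Q$.

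Finally, $Q$ is the product of its diagonalizable and unipotent parts, and it contains no $\mu_{p^2}$ by Lemma \ref{le:Kac}. Hence $Q\cong\mu_p\times K_1$.
\end{proof}

\section{A nonsmooth centralizer}\label{se:centralizer}

Fix a maximal torus, a system of simple roots and root vectors $e_\alpha$ from a Chevalley basis. Let $\gamma$ be the simple root with label $p$, and let $e$ be the sum of the $e_\alpha$ over the other simple roots. The type of $e$ is $\tilde A_1$, $\tilde A_2+A_1$ or $A_4+A_3$.

Let $\lambda$ be the sum of the positive coroots of the subsystem spanned by those simple roots, and let $h$ be the fundamental coweight of $\gamma$. They generate a two-dimensional torus $T_0$. The element $e$ has $\lambda$-weight $2$ and $h$-weight $0$, and $\langle\gamma,\lambda\rangle=1-2p$. The weight spaces of $\lambda$ satisfy
\begin{equation}\label{eq:weights}
\frg(j)=0\ \text{ for }|j|\geq 2p,\qquad \dim\frg(1)+\dim\frg(2)=2p^2-5 .
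\end{equation}

Put $C=C_G(e)$, $\frg_e=\Lie C$ and $R=C_{\mathrm{red}}$. We take two facts from the classification of nilpotent orbits. The first is in \cite[Theorem 9.1 and \S22.1]{LS}. The second is read off by comparing the dimensions given there with the adjoint Jordan blocks in \cite{UGA,Stewart}.
\begin{itemize}
\item[(a)] $R$ is connected of dimension $2p^2-2$, it lies in $P(\lambda)$, and its quotient by its unipotent radical has type $A_1$.
\item[(b)] $e^{[p]}=0$ and $\dim\frg_e=2p^2$. Any $x\in\frg$ with $x^{[p]}=0$ that is not conjugate to $e$ has smooth centralizer.
\end{itemize}
For $E_8$, the structure of the Lie algebra $\frg_e$, with its Hamiltonian quotient, was found by Premet \cite[\S4]{Premet}; see also \cite{Purslow} for other bad primes. We need the group scheme $C$, and we will derive its structure from (a) and (b).

Write $R=R_0\ltimes R_+$, where $R_0$ is the centralizer of $\lambda$ and $R_+=R\cap U(\lambda)$. The orbit of $e$ under $U(\lambda)$ lies in $e+\bigoplus_{j\geq3}\frg(j)$, so $\dim R_+\geq 2p^2-5$. Hence $R_+$ is the unipotent radical, and $R_0$ has type $A_1$, with maximal torus $h(\Gm)$. Take $n\in R_0(\FF)$ inverting this torus, and define
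\[
\partial_1=(\ad e)^{p-1}e_\gamma,\quad \partial_2=\Ad(n)\partial_1,\quad
\lambda_1=\tfrac12(3h-\lambda),\quad \lambda_2=\tfrac12(-3h-\lambda).
\]

\begin{lemma}\label{le:symmetry}
Each $\lambda_i$ is a cocharacter, and the pair $(\partial_i,\lambda_i)$ is conjugate to $(e,\lambda)$.
\end{lemma}
\begin{proof}
It is enough to take $i=1$. The vector $\partial_1$ is a combination of the root vectors of height $p$. In Bourbaki's numbering, the roots and the absolute values of their integer coefficients are:
\[
\begin{array}{c|l|l}
G_2&11&1\\ \hline
F_4&1110,\ 0111&2,1\\
&0120&2\\ \hline
E_8&01111100,\ 00011111,\ 11111000,\ 00111110&8,4,3,6\\
&01011110,\ 10111100,\ 01121000&6,4,2
\end{array}
\]
(For $E_8$ the computation takes place in the $\SL_5\times\SL_4$-module $\wedge^2\FF^5\otimes\FF^4$. Each coefficient counts the ways to reach the root from $\gamma$ by adding simple roots.) No coefficient is divisible by $p$.

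Each row is a chain of type $A$, and different rows are orthogonal. So these roots form a base of a subsystem of type $\tilde A_1$, $\tilde A_2+A_1$ or $A_4+A_3$. Such a subsystem is unique up to the Weyl group. Hence some $w$ in the Weyl group maps the simple roots other than $\gamma$ to the listed roots. After adjusting by the maximal torus, $(e,\lambda)$ is conjugate to $(\partial_1,w\lambda)$.

Both $w\lambda$ and $\lambda_1$ take the value $2$ on the listed roots, so $w\lambda$ is the orthogonal projection of $\lambda_1$ on the span of their coroots. But $\lambda\perp h$, and $(|\lambda|^2,|h|^2)$ equals $(6,2)$, $(18,6)$ or $(60,20)$. Therefore $|\lambda_1|=|\lambda|$, and $\lambda_1=w\lambda$.
\end{proof}

The vectors $\partial_1,\partial_2$ lie in $\frg_e$, have $\lambda$-weight $-1$, and have $h$-weights $1$ and $-1$. Counting dimensions,
\begin{equation}\label{eq:ge}
\frg_e=\FF\partial_1\oplus\FF\partial_2\oplus\Lie R ,
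\end{equation}
so that $C\cap P(\lambda)=R$. The action on $\FF\partial_1\oplus\FF\partial_2$ is an isogeny $R_0\to\SL_2$ that restricts to an isomorphism of maximal tori, so it is an isomorphism. (For $p=2$, note that $R_0$ is the $\SL_2$ of the highest root.)

By their weights, $[\partial_1,\partial_2]$ and $\partial_i^{[p]}$ vanish. Thus $e,\partial_1,\partial_2$ span the Lie algebra of a subgroup $Q_0\cong\alpha_p^3$. Let $Z\cong\alpha_p$ be the subgroup with Lie algebra $\FF e$, and put $C^-=C\cap U(-\lambda)$.

We write $\wt$ for $T_0$-weights, and say that a function $f$ has \emph{degree} $\chi$ if $f(tgt^{-1})=\chi(t)f(g)$ for $t$ in $T_0$.

\begin{lemma}\label{le:Cminus}
Multiplication $C^-\times R\to C$ is an isomorphism of schemes, and $C^-\cong\alpha_p^2$.
\end{lemma}
\begin{proof}
The first assertion follows from \eqref{eq:cell}, since $C(\FF)=R(\FF)$. The group $C^-$ is infinitesimal, and $\FF[C^-]$ is generated by functions $x,y$ of degrees $\wt\partial_1,\wt\partial_2$. These degrees are linearly independent, so $x,y$ are primitive and their relations are monomial. Using the symmetry $n$, we get $C^-\cong\alpha_q^2$ for a power $q$ of $p$.

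In the affine space $U(-\lambda)$, the scheme $C^-$ is defined by the coordinates of $\Ad(u)e-e$. The coordinate along a weight $\chi$ of $\frg$ has degree $\chi-\wt e$. By \eqref{eq:weights} and Lemma \ref{le:symmetry}, the value of this degree on $\lambda_1$ is at most $(2p-1)+1=2p$.

All the variables have negative $\lambda$-degree. So we may use the equations with a linear term to eliminate all the variables except $x$ and $y$, without changing the degrees of the other equations. Therefore the minimal relation $x^q$ has $\lambda_1$-degree at most $2p$. That degree is $2q$, so $q=p$.
\end{proof}

\begin{proposition}\label{pr:Q0}
$C_G(Q_0)=Q_0$.
\end{proposition}
\begin{proof}
Let $v$ be a $T_0$-weight vector in $\frg$ commuting with $e,\partial_1,\partial_2$. Let $a,a_1,a_2$ be its weights for $\lambda,\lambda_1,\lambda_2$. By \eqref{eq:ge} and Lemma \ref{le:symmetry}, all three are at least $-1$. Their sum is $0$, and $3$ divides $a_1-a_2$, so they are congruent modulo $3$. Hence $(a,a_1,a_2)$ is $(0,0,0)$ or a permutation of $(2,-1,-1)$.

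The first case is impossible, as $\Lie R_0$ acts faithfully on $\FF\partial_1\oplus\FF\partial_2$. If $a=-1$, then $v\in\FF\partial_1\oplus\FF\partial_2$. If $a=2$, then $v$ lies in the subspace of $\frg_{\partial_1}$ of $\lambda_1$-weight $-1$. This subspace has dimension $2$ and contains $e$ and $\partial_2$. Thus $\Lie C_G(Q_0)=\Lie Q_0$.

Now $C_G(Q_0)=C^-B$, with $B=C_R(Q_0)$. The image of $B$ in $R_0$ fixes both $\partial_i$, so $B\subseteq R_+$. As $\lambda$ normalizes $B$, it is connected. Its Lie algebra is $\FF e$, of $\lambda_1$-weight $-1$. Hence $B$ lies in $C_G(\partial_1)\cap U(-\lambda_1)$, which has height one by Lemmas \ref{le:symmetry} and \ref{le:Cminus}. So $B=Z$.
\end{proof}

Consider the action $\pi$ of $C$ on
\[
X=C/R=\operatorname{Spec}\cO,\qquad \cO=\FF[x,y]/(x^p,y^p).
\]
Here $C^-$ acts by translations, while $R_0$ and $\lambda$ act linearly. Scale $x,y$ so that $\partial_1,\partial_2$ act as the partial derivatives. Let $S$ be the group scheme of automorphisms of $X$ that preserve $\omega=dx\wedge dy$. Let $\cO'$ be the span of the monomials other than $x^{p-1}y^{p-1}$.

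\begin{proposition}\label{pr:structure}
The map $\pi$ is a smooth surjection onto $S$. Its kernel $N$ is a connected subgroup of $R_+$ of dimension $p^2-1$. The Lie algebra $\frn$ of $N$ is abelian with zero $p$-map. As a module for $\partial_1,\partial_2$ it is isomorphic to $\cO'$, in such a way that $e$ corresponds to $1$ and $x^iy^j$ has weight $\wt e-i\wt\partial_1-j\wt\partial_2$.
\end{proposition}
\begin{proof}
The divergence gives a graded map $\frg_e\to\cO$ commuting with the $\partial_i$. If it were nonzero, some element of weight $0$ would have divergence $1$. This is impossible, as $\Lie R_0=\mathfrak{sl}_2$. So $d\pi(\frg_e)$ lies in the space $\Lie S$ of divergence-free vector fields, of dimension $p^2+1$.

The central subgroup $Z\subseteq R$ acts trivially on $X$. By Proposition \ref{pr:Q0}, the socle of $\frn$ over $\FF[\partial_1,\partial_2]/(\partial_1^p,\partial_2^p)$ is $\FF e$. So $\frn$ embeds in the injective hull $\cO$ of $\FF e$, with the stated weights. The monomial $x^{p-1}y^{p-1}$ would have $\lambda$-weight $2p$, so the image lies in $\cO'$ by \eqref{eq:weights}. Since $\dim\frg_e=(p^2+1)+(p^2-1)$, we get $d\pi(\frg_e)=\Lie S$ and $\frn\cong\cO'$.

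The submodule $[\frn,\frn]$ has $\lambda$-weights at least $4$. It misses the socle, so it is zero. The $p$-map on $\frn$ vanishes by \eqref{eq:weights}.

For any point $g$ of $C$, the form $g^*\omega$ is annihilated by $\frg_e$, in particular by the $\partial_i$. So $C$ acts on $\omega$ through a character. This character is trivial on $C^-$ and on $R$, and hence $\pi(C)\subseteq S$.

The stabilizer $S_0$ of the origin in $S$ is connected, because $\lambda$ contracts it onto $\SL_2$. The group $R$ is smooth and $R\to S_0$ is onto on Lie algebras. So this map is smooth and surjective. It follows that $\pi(C)=S$ and that $N$ is smooth. Finally, $N$ acts trivially on the tangent space of $X$, so it lies in $R_+$. It is connected because $\lambda$ normalizes it.
\end{proof}

\section{Subgroups containing $\alpha_p$}\label{se:alpha}

\begin{proposition}\label{pr:transitive}
For a finite abelian subgroup $Q$ with $Z\subseteq Q\subseteq C$, the following conditions are equivalent:
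\begin{enumerate}
\item $Q$ is irreducible in $G$;
\item $Q$ acts transitively on $X$;
\item $C_G(Q)=Q$.
\end{enumerate}
If they hold, then $|Q|=p^3$ and $Q\cap R=Z$. In particular $Q/Z\cong\pi(Q)$ acts simply transitively on $X$, and so it has height one.
\end{proposition}
\begin{proof}
Lemma \ref{le:self} shows that (iii) implies (i).

Assume (i). The orbit $Y=Q/(Q\cap R)$ is a closed subscheme of $X$ and an infinitesimal group, so its order is $1$, $p$ or $p^2$. It is not $1$, as $R\subseteq P(\lambda)$.

Suppose that the order is $p$. After conjugation by $R_0$, the scheme $Y$ is a graph $y=f(x)$ with $f(0)=0$. The automorphism $(x,y)\mapsto(x,y-f(x))$ lies in $S(\FF)$. So, by Proposition \ref{pr:structure}, we may assume that $Y$ is defined by $y=0$.

The stabilizer $\Sigma$ of $Y$ in $C$ contains $Q$ and is normalized by $T_0$. It is connected, since $\lambda$ contracts $\Sigma(\FF)$ onto a Borel subgroup of $R_0(\FF)$. For $\nu=\lambda+h$, the vectors $e,\partial_1,\partial_2$ have weights $2,0,-2$. So the weights of $\nu$ on $\frn$ are positive. The vector fields tangent to $Y$ are spanned by the $x^iy^j\partial_1$ and $x^iy^{j+1}\partial_2$, of weight $2j\geq0$. Hence $\Sigma\subseteq P(\nu)$, contrary to (i). Thus $Y=X$.

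Assume now (ii). Grade $\FF[C]=\cO\otimes\FF[R]$ by the $\lambda$-degree. The least degree is $2-2p$, and $f_0=x^{p-1}y^{p-1}$ has this degree. For a subgroup $B$ of $C$, let $\gr B$ be the subscheme defined by the top homogeneous components of the elements in the ideal of $B$. This is the flat limit of $\lambda(t)B\lambda(t)^{-1}$ as $t\to0$. So it is a subgroup normalized by $\lambda$, and commuting subgroups have commuting limits. Since the degrees are bounded below, $\FF[B]$ and $\FF[\gr B]$ have the same dimension, finite or not.

The element $f_0$ spans the only minimal ideal of $\cO$. So $B$ is transitive if and only if $f_0$ is not in its ideal. A function with top component $f_0$ equals $f_0$, and therefore $\gr Q$ is transitive. By \eqref{eq:cell}, $\gr Q=(\gr Q\cap C^-)(\gr Q\cap R)$, so $\gr Q$ contains $C^-$.

The group $C_G(Q)$ lies in $C$, and $\gr C_G(Q)$ centralizes $C^-Z=Q_0$. Proposition \ref{pr:Q0} gives
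\[
p^3\geq|C_G(Q)|\geq|Q|=p^2\,|Q\cap R|\geq p^3 .
\]
This proves (iii) and the remaining assertions.
\end{proof}

A subgroup satisfying these conditions will be called \emph{transitive}. It is determined by the Lie algebra of its image in $\bar C=C/Z$. Write $\bar N=N/Z$.

\begin{lemma}\label{le:tau}
\begin{enumerate}
\item If $Q$ is transitive and $K=Q/Z$, the centralizer of $K$ in $\bar N$ embeds in the vector group $\Hom(K,Z)$. The normalizer of $Q$ in $N$ has dimension at most $2$ if $K\cong\alpha_p^2$, and at most $1$ if $K\cong\alpha_{p^2}^\vee$.
\item $\Lie\bar C=\frg_e/\FF e\oplus\FF\tau$, where $\tau\in\Lie\bar N$ has $\lambda$-weight $2p$. The vectors $[\partial_1,\tau]$ and $[\partial_2,\tau]$ are linearly independent.
\end{enumerate}
\end{lemma}
\begin{proof}
The map in (i) is given by commutators, and its kernel is $C_N(Q)/Z=1$. The group $\Hom(K,Z)$ consists of the linear maps $\Lie K\to\FF e$ that kill the $p$-th powers, so its dimension is $2$ or $1$ in the two cases. The normalizer of $Q$ in $N$ centralizes $K$, because $N\cap Q=Z$.

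The polynomial algebra $\FF[N]$ has one generator $t$ of $\lambda$-degree $2$, and all the others have larger degree. So $t\colon N\to\Ga$ is a smooth homomorphism, injective on $Z$. Then $t^p$ induces a smooth homomorphism $\bar N\to\Ga$, whose differential kills the image of $\frn$. This image has codimension $1$, so $\Lie\bar N=\frn/\FF e\oplus\FF\tau$, with $\tau$ of weight $2p$. As $\frg_e$ maps onto $\Lie S$, the decomposition in (ii) follows.

Apply (i) to $Q_0$. It shows that the vectors in $\Lie\bar N$ killed by both $\partial_i$ have $\lambda$-weight $3$. Since $2p\neq3$, the map $v\mapsto[v,\tau]$ is nonzero on $\FF\partial_1\oplus\FF\partial_2$. It is $R_0$-equivariant, hence injective.
\end{proof}

Let $\varepsilon\colon\Lie\bar C\to\FF$ be the coefficient of $\tau$. Its kernel is the image of $\frg_e$, and $R$ has no nontrivial characters, so $\varepsilon$ is $R$-invariant. A transitive subgroup $Q$ has height one if and only if $\dim\Lie Q=3$, that is, if and only if $\varepsilon$ vanishes on $\Lie(Q/Z)$.

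Put $\Gamma=R(\FF)\lambda(\FF^\times)$. \emph{Any isomorphism between two simply transitive subgroups of $S$ is induced by an element of $\Gamma$.} Indeed, identify both subgroups with $X$ by their orbit maps. The isomorphism becomes an automorphism of $X$, and it multiplies $\omega$ by a scalar because invariant $2$-forms are unique up to scalars. Such an automorphism comes from $\Gamma$ by Proposition \ref{pr:structure}.

If $Q$ is transitive and unipotent, then $Q/Z$ is isomorphic to $\alpha_p^2$ or to $\alpha_{p^2}^\vee$.

\subsection{Case a)}

\begin{lemma}\label{le:a}
The transitive subgroups with $Q/Z\cong\alpha_p^2$ form two $\Gamma$-orbits. They are isomorphic to $\alpha_p^3$ and to $\alpha_p\times\alpha_{p^2}^\vee$.
\end{lemma}
\begin{proof}
We may assume $\pi(Q)=\pi(C^-)$. Then $\Lie(Q/Z)$ is spanned by commuting vectors $\partial_i+f_i+c_i\tau$, with $f_i\in\frn/\FF e$. The component of weight $2p-1$ of their bracket is $c_2[\partial_1,\tau]-c_1[\partial_2,\tau]$. Hence $c_1=c_2=0$, and $Q$ has height one. Identifying $\frn$ with $\cO'$,
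\[
\Lie Q=\FF e\oplus\FF(\partial_1+f_1)\oplus\FF(\partial_2+f_2),\qquad \partial_1f_2=\partial_2f_1 ,
\]
where $f_1,f_2\in\cO'$ are taken modulo constants.

The condition says that $f_1\,dx+f_2\,dy$ is closed. The closed forms on $X$ are the forms $dg+b_1x^{p-1}dx+b_2y^{p-1}dy$, with $g\in\cO$ and $b_i\in\FF$, and all of them have coefficients in $\cO'$. Jacobson's formula gives
\[
(\partial_i+f_i)^{[p]}=\partial_i^{p-1}f_i=-b_ie .
\]
So every closed form defines a transitive subgroup. These subgroups are therefore parametrized by a vector space of dimension $p^2-1$.

Those with given $(b_1,b_2)$ form an $N$-stable affine subspace of dimension $p^2-3$. By Lemma \ref{le:tau}(i), every $N$-orbit in it has dimension at least $p^2-3$, and hence is open. So this subspace is a single orbit.

The pair $(b_1,b_2)$ records the $p$-map, as a $p$-semilinear form on $\FF\partial_1\oplus\FF\partial_2$. The group $R_0=\SL_2$ is transitive on the nonzero forms. The zero form gives $\alpha_p^3$, and the others give $\alpha_p\times\alpha_{p^2}^\vee$.
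\end{proof}

\subsection{Case b)}

Let $Z'\cong\alpha_p$ be any subgroup of a maximal finite abelian subgroup of $G$. Its centralizer is irreducible, so it is not smooth. By fact (b) in Section \ref{se:centralizer},
\begin{equation}\label{eq:Z}
Z'\text{ is conjugate to }Z .
\end{equation}
Apply this to the factor $\alpha_p$ of the second subgroup in Lemma \ref{le:a}. We obtain a conjugate $Q$ of that subgroup which is transitive and has $Q/Z\cong\alpha_{p^2}^\vee$. So this case does occur.

\begin{lemma}\label{le:b}
The transitive subgroups with $Q/Z\cong\alpha_{p^2}^\vee$ form two $\Gamma$-orbits. Exactly one of them consists of groups of height one.
\end{lemma}
\begin{proof}
We may fix $K=\pi(Q)$, and a generator $\xi_0$ of its restricted Lie algebra. The lifts of $\xi_0$ to $\Lie\bar C$ form an affine space $\Xi$ of dimension $p^2-1$. Each $\xi\in\Xi$ generates a subgroup of height one in $\bar C$. Its preimage $Q_\xi$ in $C$ is abelian by Lemma \ref{le:cyclic}, and hence transitive. Thus $\xi\mapsto Q_\xi$ is a bijection onto the set of transitive subgroups with image $K$. Moreover, $Q_\xi$ has height one if and only if $\varepsilon(\xi)=0$.

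The map $\varepsilon\colon\Xi\to\FF$ is onto, and its fibers are $N$-stable affine spaces of dimension $p^2-2$. By Lemma \ref{le:tau}(i), each fiber is a single $N$-orbit.

For $t\in\FF^\times$, the automorphism $\xi_0\mapsto t\xi_0$ of $K$ is induced by some $g\in R(\FF)\lambda(s)$. Taking determinants on the tangent space of $X$ gives $t^{p+1}=s^{-2}$. Then $gQ_\xi g^{-1}=Q_{\xi'}$ with $\xi'=t^{-1}\Ad(g)\xi$, and
\[
\varepsilon(\xi')=t^{-1}s^{2p}\varepsilon(\xi)=t^{-(p^2+p+1)}\varepsilon(\xi).
\]
Hence all the $Q_\xi$ with $\varepsilon(\xi)\neq0$ are conjugate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:series}]
Let $Q$ be a maximal finite abelian subgroup of order divisible by $p$. It is not \'etale, for then it would lie in the reduced centralizer of a nontrivial unipotent element. So it contains $\mu_p$ or $\alpha_p$. Theorem \ref{th:mu} covers the subgroups containing $\mu_p$. By \eqref{eq:Z} and Proposition \ref{pr:transitive}, the remaining ones are the conjugates of the unipotent transitive subgroups.

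Lemmas \ref{le:a} and \ref{le:b} give four $\Gamma$-orbits of these. By the observation following \eqref{eq:Z}, the orbit of height one in Lemma \ref{le:b} is $G$-conjugate to the second orbit in Lemma \ref{le:a}. So there are three conjugacy classes: $\alpha_p^3$, $\alpha_p\times\alpha_{p^2}^\vee$, and a class of groups $Q$ that do not have height one.

For this last class, \eqref{eq:Z} and Lemma \ref{le:a} show that $Q/Z'\cong\alpha_{p^2}^\vee$ for every subgroup $Z'\cong\alpha_p$. Let $L$ be the Dieudonn\'e module of $Q$. Then $\sV L$ is nonzero and lies in every simple submodule. So the socle of $L$ is simple and equals $\sV L$, and $\sF\sV=\sV\sF=0$.

Choose $m$ generating $L/\sV L$. Then $\sF m$ is killed by $\sV$ and is not in the socle, so $\sF^2m\neq0$. Therefore $m,\sF m,\sF^2m$ is a basis of $L$, and $\sV m=c\,\sF^2m$ with $c\neq0$. Rescaling $m$ gives $c=-1$, so $Q\cong I_3$.
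\end{proof}

Theorem \ref{th:main}(ii) is the case $(E_8,5)$.

\section{Characteristics $2$ and $3$}\label{se:23}

Now let $G=E_8$ and $\{p,\ell\}=\{2,3\}$. Call an element of order $\ell$ \emph{special} if its centralizer has type $A_1E_7$ (for $\ell=2$) or $A_2E_6$ (for $\ell=3$). Up to conjugation, $G$ has a unique nontoral subgroup $B\cong\ZZ_\ell^3$ whose nontrivial elements are all special. Its centralizer is $B\times G'$, where $G'=F_4$ for $\ell=2$ and $G'=G_2$ for $\ell=3$. See the tables of nontoral subgroups in \cite{ADL}, which hold in every characteristic other than $\ell$.

\begin{proof}[Proof of Theorem \ref{th:main}\textup{(iii)}]
Let $Q$ be maximal, of order divisible by $p$, and let $z\in Q(\FF)$ be a nontrivial element of order prime to $p$. By Lemma \ref{le:Kac}, the type of $C_G(z)$ is
\[
A_8,\ A_2E_6\text{ or }A_4A_4\quad(p=2),\qquad
D_8,\ A_1E_7,\ A_1A_7,\ A_3D_5\text{ or }A_4A_4\quad(p=3).
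\]
By Lemma \ref{le:verygood}, $p$ is not very good for $C_G(z)$. So every such $z$ has order $\ell$ and is special.

The image of $Q$ in the quotient $\PGL_\ell$ of $C_G(z)$ is $\ZZ_\ell^2$, with nondegenerate pairing (Lemma \ref{le:theta}). Lift two generators to the $p'$-part of $Q$. Together with $z$ they generate a nontoral $\ZZ_\ell^3$, which we may assume is $B$. Then $Q=B\times D$ with $D\subseteq G'$. A subgroup of this form is self-centralizing in $G$ if and only if $D$ is self-centralizing in $G'$. Now apply Theorem \ref{th:series} to $(G',p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}\textup{(iv)}]
Let $n=8$ if $p=2$, and $n=4$ if $p=3$. Consider the subsystem subgroup $M$ of type $A_{p-1}^n$. It is a quotient of $\SL_p^n$, and the character group of its center $Z(M)$ is the glue code $\cC\subseteq\FF_p^n$. This is the extended Hamming code or the tetracode \cite{CS}.

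Operations on vectors will be coordinatewise. The code $\cC$ is self-dual, and no two of its coordinates are proportional. The products $cc'$ of its words span the hyperplane $\sum z_i=0$. For $p=2$ this holds because products of affine functions on $\FF_2^3$ span the functions of degree at most $2$. For $p=3$ it is checked on the generators $(1,1,1,0)$ and $(0,1,-1,1)$.

We have $C_G(Z(M))=M$. Indeed, $M$ is the identity component of this smooth group. Any other component would give a nontrivial diagram automorphism of $M$, and so a nontrivial monomial transformation fixing $\cC$ pointwise.

Embed $I_2$ irreducibly in each factor of $M/Z(M)=\PGL_p^n$. The Dieudonn\'e module of $I_2^n$ is $\FF^nm\oplus\FF^nm'$, with $m'=\sF m=-\sV m$. Normalize the Weil pairing by $\langle m,m'\rangle=1$. The commutator in $M$, followed by a character $c\in\cC$, gives the form
\[
\langle am+bm',a'm+b'm'\rangle_c=\sum_i c_i(a_ib_i'-b_ia_i') .
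\]
Put $\cC_\FF=\cC\otimes\FF$. For $\theta\in(\FF^\times)^n$ with $\theta^{p+1}\in\cC_\FF$, define
\[
L_\theta=\FF\,\theta m\oplus\theta^{-1}\cC_\FF\, m' .
\]
This is a submodule, because $\theta\cdot\theta^{p}$ and its $p$-th root $\theta\cdot\theta^{1/p}$ lie in $\cC_\FF$. Let $Q_\theta$ be the preimage in $M$ of the corresponding subgroup of $I_2^n$. Its order is $p^{n/2}\cdot p^{n/2+1}=p^{n+1}$.

A vector $am+bm'$ is orthogonal to $L_\theta$ for all the forms if and only if $\theta b\in\cC_\FF^\perp=\cC_\FF$ and $\theta^{-1}a$ is orthogonal to all the products $cc'$. These conditions define $L_\theta$ itself. Now $Q_\theta$ contains $Z(M)$ and projects onto each factor $I_2$, which is self-centralizing in $\PGL_p$. Hence $C_G(Q_\theta)=Q_\theta$.

The lines $\FF\theta$ form a variety of dimension $n/2-1>0$. For all but finitely many of them, $\theta^p$ and $\theta^{1/p}$ are linearly independent. In that case $L_\theta$ has a basis consisting of $v=\theta m$, $\sF v$, $\sV v$ and further vectors, and all the basis vectors but $v$ are killed by $\sF$ and $\sV$. So the corresponding $Q_\theta$ are all isomorphic.

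It remains to see that each conjugacy class contains only finitely many $Q_\theta$. The diagonalizable part of $Q_\theta$ is $Z(M)$, so a conjugating element normalizes $M$. As $M(\FF)$ has finite index in its normalizer, it is enough to consider conjugation by $M(\FF)$.

An element of $M(\FF)$ taking $Q_\theta$ to $Q_{\theta'}$ normalizes each factor $I_2$. An automorphism of $I_2$ sends $m$ to $um$ modulo $m'$, with $u^p=u^{1/p}$. Therefore $\FF\theta'=\FF u\theta$ for some $u\in(\FF_{p^2}^\times)^n$, which leaves finitely many possibilities.
\end{proof}

The proof of Theorem \ref{th:main} is complete.

\section{Models in characteristic $0$}

A finite abelian subgroup is said to \emph{lift} if it is the special fiber of a finite flat abelian subgroup of the split group over a finite extension of the Witt ring $W(\FF)$.

\begin{proposition}\label{pr:lift}
The subgroups in Theorem \ref{th:series} lift.
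\end{proposition}
\begin{proof}
The abelian subgroups of order $p^3$ are parametrized by a scheme of finite type over $W(\FF)$. Those that lift are the ones in the closure of its generic fiber. So they form a closed set, stable under conjugation.

Let $E$ be an elliptic curve over $W(\FF)$. The theta group of a line bundle of degree $p$ acts with weight $1$ on its space of sections. For $p=5$, it also acts with weight $2$ on the five-dimensional space of quadrics through the elliptic quintic. These modules and their duals give embeddings $E[p]\to\PGL_p$ with pairing $\beta^r$ for every $r\in\FF_p^\times$, where $\beta$ is the Weil pairing. So the construction in Theorem \ref{th:mu} works over $W(\FF)$. Taking $E$ with ordinary or supersingular reduction, we lift $\mu_p^2\times\ZZ_p$ and $\mu_p\times I_2$.

Let $\Omega\subseteq\Lie\bar C$ be the open set of the $\xi$ such that $\xi$ and $\xi^{[p]}$ span the tangent space of $X$. As in Lemma \ref{le:b}, each $\xi\in\Omega$ gives a transitive subgroup $Q_\xi$, with $\Lie(Q_\xi/Z)=\FF\xi\oplus\FF\xi^{[p]}$. This is a flat family over an irreducible variety.

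The family meets the classes $\mu_p\times I_2$, $\mu_p\times\alpha_p^2$, $I_3$ and $\alpha_p\times\alpha_{p^2}^\vee$. Indeed, each of these groups has a quotient by $\alpha_p$ isomorphic to $\mu_p\times\alpha_p$ or $\alpha_{p^2}^\vee$, whose restricted Lie algebra has a single generator. The members that are neither unipotent nor of height one form a dense open set, and they belong to the class $\mu_p\times I_2$. Hence all four classes lift.

Finally, $Q_0\cong\alpha_p^3$ is the limit $\gr Q$ of any transitive subgroup $Q$.
\end{proof}

\begin{corollary}
If $p\geq5$, every maximal finite abelian subgroup of $E_8$ is the reduction of one of the seven subgroups in \eqref{eq:seven}. For $p=5$, the six classes in Theorem \ref{th:main}\textup{(ii)} are all reductions of $\ZZ_5^3$.
\end{corollary}
\begin{proof}
For order prime to $p$ this was seen in the proof of Theorem \ref{th:main}(i). Otherwise take a lift as in Proposition \ref{pr:lift}. By semicontinuity, its geometric generic fiber has finite centralizer, so it lies in a maximal finite abelian subgroup. Its order is $125$, so it is $\ZZ_5^3$.
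\end{proof}

\end{document}
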